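# Sharp rates for the regularization path and its discretization in optimal control with total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafemeyer and Mannel approximate an elliptic control problem in BV by adding an $H^1$ penalty with weight $\gamma$, smoothing the total variation with parameter $\delta$, and using P1 elements of size $h$. They prove convergence without rates. We prove that on every Lipschitz domain, with no structural assumption on the solution, the optimal value converges at the rate $\gamma^{2/3}+\delta^{1/2}+h|\log h|$. All three terms are sharp, including the logarithm. On $C^{1,1}$ domains the logarithm can be dropped. We deduce rates for states, adjoints and controls, and a global, mesh-independent iteration bound for a path-following Newton method.

## 1. The problem and earlier results

Let $\Omega\subset\mathbb R^N$, $N\le3$, be a bounded Lipschitz domain, and let $\beta>0$ and $y_\Omega\in L^2(\Omega)$. Let $Ay=-\operatorname{div}(a\nabla y)+c_0y$, where $a$ is symmetric, Lipschitz and uniformly elliptic, and $0\le c_0\in L^\infty(\Omega)$. Put $S=A^{-1}:H^{-1}(\Omega)\to H_0^1(\Omega)$. We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(f,g)=\int_\Omega fg$. The problem
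$$\bar V=\min_{u\in BV(\Omega)}j(u),\qquad j(u)=\tfrac12\|Su-y_\Omega\|^2+\beta|Du|(\Omega),$$
has a unique solution $\bar u$, with state $\bar y=S\bar u$ and adjoint $\bar p=S(\bar y-y_\Omega)$.

Put $d=\operatorname{dist}(\cdot,\partial\Omega)$, $\Omega^r=\{x\in\Omega:d(x)>r\}$ and $\Sigma_r=\Omega\setminus\Omega^r$. Consider conforming, shape-regular simplicial meshes of size at most $h$ on domains $\Omega_h$ such that, for a fixed $K>0$,
$$\Omega^{Kh}\subset\Omega_h\subset\Omega,\qquad \inf_{t\in\mathbb R}\|v-t\|_{L^{3/2}(\Omega_h)}\le K|Dv|(\Omega_h)\quad\text{for } v\in BV(\Omega_h).\tag{M}$$
This covers polyhedra with $\Omega_h=\Omega$ and uniformly Lipschitz inner approximations of order $h$.

Let $X_h$ be the continuous P1 space, $I_h$ the nodal interpolant, and $S_h$ the Galerkin approximation of $S$ in $Y_h=X_h\cap H_0^1(\Omega_h)$. Functions on $\Omega_h$ are extended by zero. Let $V(\gamma,\delta,h)$ be the infimum over $X_h$ of
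$$j_{\gamma,\delta,h}(u)=\tfrac12\|S_hu-y_\Omega\|^2+\beta\int_{\Omega_h}\sqrt{\delta+|Du|^2}+\tfrac\gamma2\|u\|_{H^1(\Omega_h)}^2 .$$
Up to an additive constant, this is the functional of [1]. The value $h=0$ means no discretization: $\Omega_0=\Omega$, $S_0=S$, and $u$ ranges over $H^1(\Omega)$, or over $BV(\Omega)$ if $\gamma=0$.

**Earlier results.** For $C^{1,1}$ domains, Hafemeyer and Mannel [1] prove that values and solutions converge as $(\gamma,\delta)\to0$. The controls converge strictly and in $L^q$ for $q<N/(N-1)$. For fixed $\gamma,\delta>0$ they prove convergence as $h\to0$ and local convergence of an inexact Newton method. They prove no rates in $\gamma$, $\delta$ or $h$. Related qualitative results are in [2, 3, 4], and [5] proves boundedness of total variation minimizers. Finite element rates for elliptic BV control are known for $N=1$ [6, 7]. I know of none for $N=2,3$.

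The closest multidimensional rates concern total variation denoising. There, mollification at scale $r$ followed by interpolation costs $O(r+h/r)$. This gives energy error $h^{1/2}$ and $L^2$ error $h^{1/4}$ [8, 9, 10]. For the present problem, that technique gives the value error $\gamma^{1/2}+\delta^{1/2}+h^{1/2}$. The better denoising rates known to me use anisotropic total variation on Cartesian meshes [10], other discretizations together with regularity of a dual solution [11, 12], or a special straight interface [13].

For a fixed strongly convex problem, Newton's method can be globalized through the dual function [14, 15].

## 2. New results

Put $E=\gamma^{2/3}+\delta^{1/2}+h|\log h|$. If $\Omega$ is $C^{1,1}$, put instead $E=\gamma^{2/3}+\delta^{1/2}+h$. Unless stated otherwise, the constants $c,C>0$ depend only on the data and the mesh constants.

**Theorem 1.** For all sufficiently small $\gamma,\delta,h\ge0$, with no coupling between them,
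$$|V(\gamma,\delta,h)-\bar V|\le CE .$$
Let $u$ be any admissible control with $j_{\gamma,\delta,h}(u)\le V(\gamma,\delta,h)+E$, and put $y=S_hu$ and $p=S_h(y-y_\Omega)$. Then
$$\|y-\bar y\|+\|p-\bar p\|_{H^1}+\big||Du|(\Omega_h)-|D\bar u|(\Omega)\big|\le CE^{1/2},\qquad\|u-\bar u\|_1\le CE^{1/6}.$$
For $h=0<\gamma$ the exact minimizers are uniformly bounded in $L^\infty$. They therefore satisfy $\|u-\bar u\|_q\le CE^{1/(6q)}$ for every $1\le q<\infty$.

**Theorem 2.** There are a hexagon $\Omega$, a target $y_\Omega$ and a uniformly refined mesh sequence with $\Omega_h=\Omega$ such that, for $A=-\Delta$, $\beta=1$ and all small $\gamma,\delta,h\ge0$,
$$V(\gamma,\delta,h)-\bar V\ge c\,(\gamma^{2/3}+\delta^{1/2}+h|\log h|).$$
For the example on an annulus in [1, Appendix D], $V(\gamma,\delta,0)-\bar V\ge c(\gamma^{2/3}+\delta^{1/2})$.

Theorem 3, in Section 7, shows that a safeguarded path-following Newton method reaches accuracy $\varepsilon$ from any starting point in $O(\varepsilon^{-3/2}|\log\varepsilon|)$ steps. Section 8 improves the general P1 denoising rate from $h^{1/4}$ to $h^{1/3}$. Sharpness is claimed only as stated in Theorem 2.

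The proof has three ingredients: a bound on $|D\bar u|$ near the boundary, a mollifier whose radius shrinks towards the boundary, and a second-order estimate for the total variation of an interpolant. The cancellation between opposite inner variations used for the mollifier appears in work on jump sets [16, 17]. The width $\gamma^{1/3}d^{2/3}$ is the scaling of Oldroyd's viscoplastic boundary layers [18].

## 3. Preliminaries

Fix a radial mollifier $\rho=\phi^2$ with $0\le\phi\in C_c^\infty(B_1)$, and put $\rho_r=r^{-N}\rho(\cdot/r)$. We have $|\Sigma_r|\le Cr$ and $BV(\Omega)\subset L^{3/2}(\Omega)\subset H^{-1}(\Omega)$. Stampacchia's estimate and duality give
$$\|Sf\|_\infty\le C\|f\|,\qquad\|Sf\|\le C\|f\|_1.\tag{1}$$
Hardy's inequality and interior $H^2$ estimates on a Whitney cover give, for $q=Sf$,
$$\|q/d\|+\|\nabla q\|+\|d\,D^2q\|\le C\|f\|.\tag{2}$$

By [19, Lemma 2.1], after rescaling, there is $Z\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ such that, for small $r>0$, the diffeomorphism $\Phi_r=\mathrm{id}+rZ$ maps $\overline\Omega$ into $\Omega^r$. A change of variables gives, for $q\in H_0^1(\Omega)$,
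$$|D(v\circ\Phi_r)|(\Omega)\le(1+Cr)|Dv|(\Omega^r),\qquad|(q,v\circ\Phi_r-v)|\le Cr\|q\|_{H^1}\|v\|.\tag{3}$$

The next lemma follows Savaré's argument [20].

**Lemma 1.** We have $h^{1/2}\|(S-S_h)f\|_{H^1}+\|(S-S_h)f\|\le Ch\|f\|$ and $\|(S-S_h)f\|\le Ch^{1/2}\|f\|_{H^{-1}}$.

*Proof.* Let $\|f\|=1$, $y=Sf$ (extended by zero) and $r=2Kh$. For $|\xi|\le r/2$, the function $y_\xi(x)=y(\Phi_r^{-1}(x-\xi))$ is supported in $\Omega^{Kh}$, and $\|y_\xi-y\|\le Cr$. Put $\mathcal I(v)=\frac12\langle Av,v\rangle-(f,v)$. Changing variables in the principal part gives
$$c\|y_\xi-y\|_{H^1}^2\le\mathcal I(y_\xi)-\mathcal I(y)\le Cr.$$
Thus $v=\int\rho_{r/2}(\xi)y_\xi\,d\xi$ satisfies $\|v-y\|_{H^1}\le Cr^{1/2}$. Since $\int\nabla\rho=0$, it also satisfies $\|D^2v\|\le Cr^{-1/2}$. So $I_hv\in Y_h$ and $\|I_hv-y\|_{H^1}\le Ch^{1/2}$. Céa's lemma, the Aubin–Nitsche argument and the symmetry of $S-S_h$ give the claims. ∎

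Put $\mathcal B(v)=\beta|Dv|(\Omega)+(\bar p,v)$. Optimality of $\bar u$ is equivalent to $\mathcal B\ge0=\mathcal B(\bar u)$, and
$$j(v)-\bar V=\mathcal B(v)+\tfrac12\|Sv-\bar y\|^2.\tag{4}$$
Also put $\bar p_h=S_h(\bar y-y_\Omega)$ and $\mathcal B_h(v)=\beta|Dv|(\Omega_h)+(\bar p_h,v)$. Write $v_M$ for the truncation of $v$ to $[-M,M]$.

**Lemma 2.** For each $R$ there is $M$ such that, for small $h\ge0$ and all $v\in BV(\Omega_h)$ with $\|v\|_1\le R$,
$$\mathcal B_h(v)\ge\mathcal B_h(v_M)+c\|v-v_M\|_{3/2}.$$
In particular $\bar u\in L^\infty(\Omega)$, as in [5].

*Proof.* Put $g=v-v_M$. The coarea formula gives $\mathcal B_h(v)=\mathcal B_h(v_M)+\mathcal B_h(g)$. The function $g$ vanishes outside a set of measure at most $R/M$. For large $M$, (M) therefore gives $\|g\|_{3/2}\le C|Dg|(\Omega_h)$. Moreover,
$$|(\bar p_h,g)|\le\|\bar p_h\|_6(R/M)^{1/6}\|g\|_{3/2},$$
and $\|\bar p_h\|_6\le C$. Taking $M$ large proves the inequality. For $h=0$ and $v=\bar u$ it forces $\bar u=\bar u_M$. ∎

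Write $D\bar u=\nu\mu$, where $\mu=|D\bar u|$ and $|\nu|=1$.

**Lemma 3.** For small $r>0$ and $v\in L^\infty(\Omega)\cap BV(\Omega^r)$,
$$\beta|Dv|(\Omega^r)+(\bar p,v)\ge-Cr\|v\|_\infty.\tag{5}$$
Consequently,
$$\mu(\Sigma_r)\le Cr,\qquad\int_\Omega d^{-2/3}\,d\mu\le C,\qquad\int_{\Omega^r}d^{-1}\,d\mu\le C|\log r|.\tag{6}$$

*Proof.* Insert (3) into $\mathcal B(v\circ\Phi_r)\ge0$ and divide by $1+Cr$. This gives (5). For $v=\bar u$, the left side of (5) equals $-\beta\mu(\Sigma_r)$. Summing over dyadic strips gives the two integral bounds. ∎

## 4. Approximation of the optimal control

The next lemma replaces the usual interpolation loss $h/r$ by $(h/r)^2$.

**Lemma 4.** Let $U\in C^2(\overline\Omega)$, and let $m\ge0$ and $s>0$ be Lipschitz on $\overline\Omega$. Suppose that
$$|\nabla U|\le m,\qquad h^2(|D^2U|+|\nabla m|)^2\le C_0ms,\qquad h|\nabla s|\le C_0s.\tag{7}$$
Then $e=I_hU-U$ satisfies $|e|+h|\nabla e|\le Ch(m+s)$ on $\Omega_h$, and
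$$\int_{\Omega_h}|\nabla I_hU|\le\int_\Omega m+C\int_\Omega s+C\int_{\Sigma_{(K+2)h}}m .$$
Here $C$ also depends on $C_0$.

*Proof.* Put $n=m+s$. Then $h|\nabla n|\le C\sqrt{ns}\le Cn$, so both $n$ and $s$ vary by a bounded factor on each simplex. The standard pointwise interpolation estimate gives
$$|e|+h|\nabla e|\le Ch\sqrt{ns}.$$
The field $z=\nabla U/n$ satisfies $|z|\le1$ and $h|Dz|\le C\sqrt{s/n}$. Hence $|e\operatorname{div}z|\le Cs$. Furthermore,
$$|\nabla I_hU|\le\frac n2+\frac{|\nabla U+\nabla e|^2}{2n}\le n+z\cdot\nabla e+Cs.$$
Take a cutoff $0\le\chi\le1$ that vanishes on $\Sigma_{(K+1)h}$, equals $1$ on $\Omega^{(K+2)h}$, and has $|\nabla\chi|\le1/h$. Then
$$\int_{\Omega_h}z\cdot\nabla e=\int_{\Omega_h}\big[-\chi e\operatorname{div}z-e\,z\cdot\nabla\chi+(1-\chi)z\cdot\nabla e\big].$$
The first term in the bracket is at most $Cs$. The other two are at most $Cn$ and vanish outside $\Sigma_{(K+2)h}$. ∎

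Let $E_0$ denote $E$ with $\delta=0$.

**Proposition 5.** Let $\ell=\gamma+h>0$ be small. There are $U\in C^2(\overline\Omega)$ with $|U|\le\|\bar u\|_\infty$, and Lipschitz functions $m\ge|\nabla U|$ and $W\ge c\ell$, such that:

- **(a)** $\int_\Omega m\le\mu(\Omega)+CE_0$ and $\int_{\Sigma_{(K+2)h}}m\le CE_0$;
- **(b)** $|\nabla W|\le C$, $|\nabla U|\le C/W$ and $\gamma\int_\Omega m/W\le CE_0$;
- **(c)** if $h>0$, then (7) holds with $C_0\le C$ for some $s$ with $\int_\Omega s\le CE_0$;
- **(d)** $\|S(U-\bar u)\|\le CE_0$.

*Proof.* Steps 1–4 treat Lipschitz domains. Step 5 removes the logarithm for $C^{1,1}$ domains.

**Step 1: the radius.** Let $\varrho\in C^\infty(\Omega)$ be a regularized distance [21, Chapter VI, §2], so that $cd\le\varrho\le Cd$ and $|D^k\varrho|\le C_kd^{1-k}$. Put
$$w=\kappa\,(\gamma^{1/3}\varrho^{2/3}+h^{1/2}\varrho^{1/2}),\qquad\theta=w/d.$$
Then $|D^kw|\le C_kw/d^k$. Fix $\kappa>0$, independently of $\gamma$ and $h$, so small that $\theta\le\frac14$ and $|\nabla w|\le\frac14$ on $\Omega^{\ell/4}$. On this set also $w\ge c\ell$. By (6),
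$$\int_{\Omega^{\ell/2}}\Big(\theta^2+\frac\gamma w+\frac{h^2}{w^2}\Big)d\mu\le C\int_{\Omega^{\ell/2}}\Big(\frac{\gamma^{2/3}}{d^{2/3}}+\frac hd\Big)d\mu\le CE_0.\tag{8}$$

Suppose $x\in\Omega^\ell$ and $|x'-x|\le w(x)$. Then $x$ lies in the closed ball about $x'$ of radius $d(x')/3$, and this ball lies in $\Omega^{\ell/2}$. On it, $w$ is $\frac14$-Lipschitz, and $d,w,\theta$ are comparable to their values at $x'$. In particular, for given $x'$ and $|\xi|\le1$, the equation $x+w(x)\xi=x'$ has at most one solution in $\Omega^\ell$.

**Step 2: the total variation.** On $\Omega^\ell$ define the smooth function
$$U_0(x)=\int\rho(\xi)\,\bar u(x+w(x)\xi)\,d\xi.$$
Since $\bar u$ is bounded, $|\nabla U_0|\le C/w$. The chain rule and approximation give $\nabla U_0(x)=\int\mathcal K(x,x')\,d\mu(x')$, where
$$\mathcal K(x,x')=w(x)^{-N}\rho(\xi)\big[\nu+(\xi\cdot\nu)\nabla w(x)\big],\qquad\xi=\frac{x'-x}{w(x)},\quad\nu=\nu(x').$$
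Put $m_0(x)=\int|\mathcal K(x,x')|\,d\mu(x')$.

Fix $x'$. By Step 1, the map $x\mapsto\xi$ is injective where $|\xi|<1$. Its Jacobian has modulus $w^{-N}(1+\xi\cdot\nabla w(x))$. We have $|\nabla w(x)|\le C\theta(x')$ and $|\nabla w(x)-\nabla w(x')|\le C\theta(x')^2$. Therefore
$$\frac{|\nu+(\xi\cdot\nu)\nabla w(x)|}{1+\xi\cdot\nabla w(x)}\le1+(\xi\cdot\nu)(\nu\cdot\nabla w(x'))-\xi\cdot\nabla w(x')+C\theta(x')^2.$$
The right side is positive on the whole unit ball, and its linear terms integrate to zero against $\rho$. Hence
$$\int_{\Omega^\ell}|\mathcal K(x,x')|\,dx\le1+C\theta(x')^2.\tag{9}$$

Define
$$U=U_0\circ\Phi_\ell,\qquad m=(1+\ell\|DZ\|_{L^\infty})\,m_0\circ\Phi_\ell,\qquad W=w\circ\Phi_\ell.$$
Fubini's theorem, (8) and (9) give (b) and the first part of (a). Only points $x'\in\Sigma_{C\ell}$ contribute to $m$ on $\Sigma_{(K+2)h}$. So (6) and (9) give the second part of (a).

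**Step 3: second derivatives.** Since $\rho=\phi^2$, we have
$$|\mathcal K|+|D_x\mathcal K|\le Cw^{-N-1}\phi(\xi),\qquad|\mathcal K|\ge\tfrac34w^{-N}\phi(\xi)^2.$$
Thus $(|\mathcal K|+|D_x\mathcal K|)^2\le C|\mathcal K|\,w^{-N-2}\mathbf 1_{\{|\xi|<1\}}$. Put
$$s_0(x)=h+h^2\int_{\Omega^{\ell/2}}w(x')^{-N-2}e^{-|x-x'|/w(x')}\,d\mu(x').\tag{10}$$
The Cauchy–Schwarz inequality gives
$$h^2(m_0+|D^2U_0|+|\nabla m_0|)^2\le Cm_0s_0.$$
Since $w\ge ch$, we have $h|\nabla s_0|\le Cs_0$. By (8), $\int_\Omega s_0\le CE_0$. So $s=s_0\circ\Phi_\ell$ satisfies (c).

**Step 4: the state.** Let $\|f\|=1$. Choose a smooth cutoff $\chi$, a function of $\varrho/\ell$, that is compactly supported in $\Omega^\ell$, equals $1$ on $\Omega^{C\ell}$, and satisfies $|D^k\chi|\le C_kd^{-k}$. Then $q=\chi Sf$ still satisfies (2). Extending $U_0$ by zero and using (1) and (3), we get
$$(Sf,U-\bar u)=(q,U_0-\bar u)+O(\ell).$$

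For $|\xi|\le1$ and $|t|\le1$, put $u_t(x)=\bar u(x+tw(x)\xi)$ and $g(t)=(q,u_t)$. Suppose first that $\bar u$ is smooth. Then $\partial_tu_t=b\,\partial_\xi u_t$, where $\partial_\xi=\xi\cdot\nabla_x$ and $b=w/(1+t\,\partial_\xi w)$. Integrating by parts twice gives
$$g''(t)=\int\big[\partial_\xi(b\,\partial_\xi(bq))-\partial_\xi(q\,\partial_tb)\big]u_t\,dx.$$
On $\Omega^\ell$ we have $|D^kb|\le Cw/d^k$ and $|D^k\partial_tb|\le Cw^2/d^{k+1}$ for $k\le2$. Since $w^2/d\le C(\gamma^{2/3}+h)$, estimate (2) yields
$$|g(1)+g(-1)-2g(0)|\le C\|\bar u\|_\infty\int w^2\Big(|D^2q|+\frac{|\nabla q|}d+\frac{|q|}{d^2}\Big)\le C(\gamma^{2/3}+h).$$
This bound uses only $\|\bar u\|_\infty$, so by mollification it holds for the actual $\bar u$. Averaging against the even kernel $\rho(\xi)$ bounds $(q,U_0-\bar u)$. Taking the supremum over $f$ proves (d).

**Step 5: $C^{1,1}$ domains.** Now take the constant radius $W=w=\gamma^{1/3}+h^{1/2}$. Let $\tilde d$ be the signed distance, positive in $\Omega$. Near $\partial\Omega$, the reflection $P(x)=x-2\tilde d\,\nabla\tilde d$ is a bi-Lipschitz involution, and $DP$ is orthogonal up to $O(|\tilde d|)$. Extend $\bar u$ by reflection to $\tilde u$, and put
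$$\tilde\mu=|D\tilde u|,\qquad U=\rho_w*\tilde u,\qquad m=\rho_w*\tilde\mu,\qquad g=\rho_w*\mathbf 1_\Omega.$$
The two traces of $\tilde u$ on $\partial\Omega$ agree, so $\tilde\mu(\partial\Omega)=0$.

The interior and exterior ball conditions give $g=H(\tilde d/w)+O(w)$, where $H(t)=\int_{\{\xi_1<t\}}\rho$. Since $H(t)+H(-t)=1$, we have $g+g\circ P\le1+Cw$ on $\Sigma_w$. By (6),
$$\int_\Omega m=\int g\,d\tilde\mu\le\int_\Omega g\,d\mu+(1+Cw)\int_{\Sigma_w}g\circ P\,d\mu\le\mu(\Omega)+Cw\,\mu(\Sigma_w)\le\mu(\Omega)+Cw^2.$$
The function $\rho_w*\mathbf 1_{\Sigma_{(K+2)h}}$ is at most $Ch/w$. It is supported in $\{|\tilde d|\le Cw\}$, which has $\tilde\mu$-measure at most $Cw$. This proves (a).

Part (b) holds because $\gamma/w\le\gamma^{2/3}$. Step 3 applies with $\tilde\mu$ restricted to $\{\tilde d>-w\}$ in (10). It gives (c), since $h^2/w^2\le h$.

Finally, let $\|f\|=1$. Then $q=Sf$ is bounded in $H^2\cap H_0^1$, so the Hessian of its zero extension is a measure of bounded mass. As $\rho$ is even,
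$$|(q,U-\bar u)|=\Big|\int\tilde u\,(\rho_w*q-q)\Big|\le Cw^2.$$
This proves (d). ∎

## 5. Proof of Theorem 1

**Upper bound.** The smoothing costs at most $\beta|\Omega|\sqrt\delta$. If $\gamma=h=0$, use $\bar u$ as a competitor. If $h=0<\gamma$, use $U$ from Proposition 5 and note that $|\nabla U|^2\le Cm/W$.

If $h>0$, use $v=I_hU$, which satisfies $|v|\le\|\bar u\|_\infty$. Lemma 4 and $|\Omega\setminus\Omega_h|\le Ch$ give
$$|Dv|(\Omega_h)\le\mu(\Omega)+CE_0,\qquad\|v-U\|_1\le Ch.$$
By Lemma 1, (1) and (d), $\|S_hv-\bar y\|\le CE_0$. Since $W\ge ch$ and $|\nabla W|\le C$, the function $W$ varies by a bounded factor on each simplex. Thus $|\nabla v|\le C/W$. Lemma 4 also gives $|\nabla v|\le C(m+s)$. Using $W\ge c\gamma$, we obtain
$$\gamma\int_{\Omega_h}|\nabla v|^2\le C\int_\Omega\Big(\frac{\gamma m}W+s\Big)\le CE_0.$$
In every case, $V(\gamma,\delta,h)\le\bar V+CE$.

**Lower bound, state and adjoint.** Let $u$ be as in the theorem. Then $|Du|(\Omega_h)$ and $\|y\|$ are bounded. By (M), $u=t+u_0$ on $\Omega_h$, with $t\in\mathbb R$ and $\|u_0\|_{3/2}\le C$. Since $S_hu_0$ is bounded and $S_h1\to S1\ne0$, the constant $t$ is bounded too. So $\|u\|_{3/2}\le C$, and Lemma 2 applies with a fixed $M$.

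By Lemma 1, $\|\bar p_h-\bar p\|\le Ch$. Hence (5) with $r=Kh$ gives $\mathcal B_h(u_M)\ge-Ch$. Expanding the square in $j_{0,0,h}$ now yields
$$CE\ge j_{0,0,h}(u)-\bar V=\tfrac12\|y-\bar y\|^2+\mathcal B_h(u)\ge\tfrac12\|y-\bar y\|^2+c\|u-u_M\|_{3/2}-Ch.\tag{11}$$
Since $j_{\gamma,\delta,h}\ge j_{0,0,h}$, this proves $V(\gamma,\delta,h)\ge\bar V-Ch$. It also proves the estimate for $y$. The estimate for $p$ follows from $p-\bar p=S_h(y-\bar y)+\bar p_h-\bar p$ and Lemma 1. The estimate for the total variation follows from $|j_{0,0,h}(u)-\bar V|\le CE$ and the estimate for $y$.

**Control.** Put $e=u_M-\bar u$, so that $\|e\|_\infty+|De|(\Omega_h)\le C$. By (1), (11) and Lemma 1,
$$\|Se\|\le C\|u-u_M\|_1+\|(S-S_h)u\|+\|y-\bar y\|\le CE^{1/2}.$$
We may assume $E>0$. Let $r=E^{1/6}$, which exceeds $Kh$ for small parameters, and put
$$\varphi=\rho_r*\big(\mathbf 1_{\Omega^{2r}}\operatorname{sign}(\rho_r*e)\big)\in C_c^\infty(\Omega).$$
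Then $\|A\varphi\|\le Cr^{-2}$, and
$$\|e\|_1\le Cr+\|\rho_r*e\|_{L^1(\Omega^{2r})}=Cr+(Se,A\varphi)\le C(r+r^{-2}E^{1/2})\le CE^{1/6}.$$
Together with (11), this bounds $\|u-\bar u\|_1$.

**Uniform boundedness.** Let $h=0<\gamma$ and let $u$ be the minimizer. It also minimizes the functional obtained by replacing the tracking term with $(p,\cdot)$. Put $g=u-u_M$ and $\alpha(M)=|\{|u|>M\}|$. Comparison with $u_M$ gives
$$\beta|Dg|(\Omega)+(p,g)\le\beta\sqrt\delta\,\alpha(M).$$
Since $\|p\|_6\le C$, the proof of Lemma 2 gives $\|g\|_{3/2}\le C\alpha(M)$ for all $M\ge M_0$, with $M_0$ uniform. So $F(M)=\int_M^\infty\alpha=\|g\|_1$ satisfies $F\le C\alpha^{4/3}$, that is, $F'\le-cF^{3/4}$. Hence $F$ vanishes at a uniformly bounded value of $M$. Interpolation between $L^1$ and $L^\infty$ finishes the proof. ∎

## 6. Proof of Theorem 2

### The example

Let $\Omega=\{|x_1|<1,\ |x_2|<1+2|x_1|\}$ and $\bar u=\mathbf 1_{\{x_1>0\}}$. The jump of $\bar u$ joins the two re-entrant corners $(0,\pm1)$. The coarse mesh consists of the two triangles with vertices $(-1,0),(1,0),(0,\pm1)$ and the four triangles that remain of $\Omega$. Refine it repeatedly by joining edge midpoints.

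Let $d_\pm$ be the distance to the cone $\{\pm x_2\ge1+|x_1|\}$, and put
$$\psi_1=\frac{2d_-}{d_-+d_+},\qquad\psi_0=\tfrac12\psi_1+\tfrac12\max(-1,\min(x_2,1)).$$
We have $d_-+d_+\ge2$ everywhere, and $d_-+d_+\ge2+c$ for $|x_1|\ge\frac14$. Also $|\nabla\psi_1|\le2/(d_-+d_+)$. So $|\nabla\psi_0|\le1$ almost everywhere, and $|\nabla\psi_0|\le1-c$ for $|x_1|\ge\frac14$. The function $\psi_0$ equals $-\frac12$ on the lower cone and $\frac32$ on the upper cone.

Choose smooth functions $\lambda,\chi$ of $x_1$ with values in $[0,1]$ such that:

- $\lambda=0$ for $|x_1|\le\frac13$, and $\lambda=1$ for $|x_1|\ge\frac12$;
- $\chi=1$ for $|x_1|\le0.6$, and $\chi=0$ for $|x_1|\ge0.9$.

For a small fixed $\epsilon>0$, put
$$\psi=(1-\lambda)\psi_0+\lambda\,(\rho_\epsilon*\psi_0),\qquad z=\chi\,(\partial_2\psi,-\partial_1\psi).$$
Then $|z|\le1$, $z=0$ almost everywhere outside $\Omega$, and $\bar p:=\operatorname{div}z=\chi'\partial_2\psi\in C_c^\infty(\Omega)$. Set $y_\Omega=S\bar u+\Delta\bar p$, so that $\bar p$ is the adjoint of $\bar u$. We have $(\bar p,\bar u)=-2=-|D\bar u|(\Omega)$, and
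$$\mathcal B(v)=\int_\Omega(|\nabla v|-z\cdot\nabla v)\ge0\qquad\text{for } v\in W^{1,1}(\Omega).$$
By strict density, $\mathcal B\ge0$ on $BV(\Omega)$. So $\bar u$ is optimal.

Put $t=1+x_2$ and $Q=\{|x_1|<t<\frac14\}$. In $Q$, the functions $d_\pm$ are the distances to $(0,\pm1)$. There $z=\frac12(e_1+\zeta)$ with $\zeta=(\partial_2\psi_1,-\partial_1\psi_1)$, and
$$|\zeta|\le1,\qquad|\zeta_2|=\frac{2|x_1|(d_+-d_-)}{d_-d_+(d_-+d_+)}\ge c\,\frac{|x_1|}t.$$
For every unit vector $n$, it follows that
$$1-z\cdot n\ge\tfrac14\big(|n-e_1|^2+|n-\zeta|^2\big)\ge c\,(n_2^2+x_1^2/t^2).$$
Therefore, for $v\in W^{1,1}(\Omega)$,
$$\mathcal B(v)\ge c\int_Q\Big(\frac{(\partial_2v)^2}{|\nabla v|}+\frac{x_1^2}{t^2}|\nabla v|\Big).\tag{12}$$

### The term in $\delta$

The infimum $V(0,\delta,0)$ may be taken over $W^{1,1}(\Omega)$. Since $\sqrt{\delta+|\xi|^2}-z\cdot\xi\ge\sqrt{\delta(1-|z|^2)}$, identity (4) gives $V(0,\delta,0)-\bar V\ge c\sqrt\delta$.

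### The term in $\gamma$

Let $v$ minimize $j_{\gamma,0,0}$, and put $\Gamma=V(\gamma,0,0)-\bar V$. By (4), $\Gamma\ge\mathcal B(v)+\frac\gamma2\|\nabla v\|^2$. As $\gamma\to0$ we have $v\to\bar u$ in $L^1$. Since $|D\bar u|(Q)=\frac14$, lower semicontinuity gives $\int_Q|\nabla v|\ge\frac18$ for small $\gamma$.

Split $Q$ at $|x_1|=\gamma^{1/3}$. Using (12) on the outer part and Cauchy–Schwarz on the inner part, we get
$$\tfrac18\le C\gamma^{-2/3}\Gamma+C(\gamma^{-2/3}\Gamma)^{1/2}.$$
Thus $\Gamma\ge c\gamma^{2/3}$.

In the example of [1], $\Omega=\{R<|x|<2R\}$, $\bar u=\mathbf 1_{\{|x|<3R/2\}}$, and $\bar p=\beta\operatorname{div}z$ with $z=-\sin^2(\pi|x|/R)\,x/|x|$. There $1-|z|\ge c(|x|-3R/2)^2$. Both arguments above apply, with $\Omega$ in place of $Q$ and $|x|-3R/2$ in place of $x_1$. This proves the second assertion of the theorem.

### The term in $h$

Return to the hexagon. By Section 5, discrete minimizers exist and are bounded in $BV(\Omega)$, which embeds in $L^2(\Omega)$ because $N=2$. By Lemma 1, every minimizer $v$ of $j_{\gamma,\delta,h}$ therefore satisfies
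$$j_{\gamma,\delta,0}(v)\le V(\gamma,\delta,h)+Ch.\tag{13}$$
Let $v$ minimize $j_{0,0,h}$. Theorem 1, (4) and (13) give
$$\mathcal B(v)\le Ch|\log h|,\qquad\|v-\bar u\|_1\le C(h|\log h|)^{1/6}.\tag{14}$$

Every edge meeting $Q$ is parallel to $(1,0)$ or $(1,\pm1)$. Tangential derivatives of $v$ are continuous across edges. So the jump of $\partial_1v$ is at most the jump of $\partial_2v$ in modulus. For $b\in C_c^\infty(Q)$, integration by parts and the scaled trace inequality give
$$\Big|\int v\,\partial_1^2b\Big|\le\sum_T\big|(\partial_2v)|_T\big|\int_{\partial T}|b|\le C\int_Q\Big(\frac{|b|}h+|\nabla b|\Big)|\partial_2v|.\tag{15}$$

Let $\tau=h^{1/20}$ and $b=\omega(x_1/t)\,\sigma(t)$, where:

- $\omega\in C_c^\infty(-1,1)$ is fixed, with $\omega(0)=0$ and $\omega'(0)=1$;
- $\sigma\in C_c^\infty(\tau,\frac14)$ satisfies $0\le\sigma\le1$, $\sigma=1$ on $[2\tau,\frac18]$, and $|\sigma'|\le C/\tau$.

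Then $|b|\le C|x_1|/t$, $|\nabla b|\le C/\tau$ and $|\partial_1^2b|\le C/\tau^2$. Moreover,
$$\Big|\int\bar u\,\partial_1^2b\Big|=\int\frac{\sigma(t)}t\,dt\ge\log\frac1{16\tau}.$$
By (12) and Cauchy–Schwarz, $\int_Q|b||\partial_2v|\le C\mathcal B(v)$ and $\int_Q|\partial_2v|\le C\mathcal B(v)^{1/2}$. So (15) yields
$$\log\frac1{16\tau}\le C\Big(\frac{\mathcal B(v)}h+\frac{\mathcal B(v)^{1/2}}\tau+\frac{\|v-\bar u\|_1}{\tau^2}\Big).$$
By (14), the last two terms tend to zero. Hence $\mathcal B(v)\ge ch|\log h|$. By (4) and (13), $V(0,0,h)-\bar V\ge ch|\log h|$ for small $h$.

Finally, $V$ is nondecreasing in $\gamma$ and $\delta$. So $V(\gamma,\delta,h)-\bar V\ge ch|\log h|$. By (13), also $V(\gamma,\delta,h)-\bar V\ge c(\gamma^{2/3}+\delta^{1/2})-Ch$. Adding these two bounds completes the proof. ∎

## 7. Global convergence of path-following

Fix $\gamma,\delta>0$ and a small $h\ge0$. Let $(X,Y)=(H^1(\Omega),L^2(\Omega))$ if $h=0$, and $(X,Y)=(X_h,Y_h)$ otherwise. In both cases $X$ carries the $H^1$ norm and $Y$ the $L^2$ norm.

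Let $\mathcal R$ be the sum of the last two terms of $j_{\gamma,\delta,h}$. For $q\in L^2(\Omega)$, put $\mathcal R^*(q)=\max_{v\in X}\,[(q,v)-\mathcal R(v)]$. The maximizer $\mathsf u(q)$ is the adjoint-to-control map of [1], which we assume is evaluated exactly. Eliminating the linear adjoint equation from the optimality system of [1] gives
$$G(y):=y-S_h\mathsf u\big(S_h(y_\Omega-y)\big)=0.$$
The map $G$ is the gradient on $Y$ of the dual function
$$\mathcal D(y)=\tfrac12\|y\|^2+\mathcal R^*\big(S_h(y_\Omega-y)\big).$$
Following [14, 15], we use $\mathcal D$ as a merit function, in place of the residual line search of [1].

Put $L=1+C_S^2/\gamma$, where $C_S$ bounds $\|S_h\|_{L^2\to L^2}$ for all $h$. One *step* computes $\Delta_k\in Y$ with
$$\|G(y_k)+G'(y_k)\Delta_k\|\le\eta_k\|G(y_k)\|.$$
It then takes for $y_{k+1}$ whichever of $y_k+\Delta_k$ and $y_k-G(y_k)/L$ has the smaller value of $\mathcal D$.

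**Theorem 3.**

1. On every Lipschitz domain, $G$ is of class $C^1$. From every $y_0\in Y$ the steps converge to the root $y^*$ of $G$, and they converge q-superlinearly if $\eta_k\to0$.
2. Let $\varepsilon=2^{-n}$ be small. For $i=1,\dots,n$, put $(\gamma,\delta)=(2^{-3i/2},2^{-2i})$ and take steps from the current point until $\|G(y)\|^2\le2^{-i}$. The total number of steps is at most $C\varepsilon^{-3/2}|\log\varepsilon|$, where $C$ depends on $\|y_0\|$ but not on $h$. The final control $u=\mathsf u(S_h(y_\Omega-y))$ satisfies the hypothesis of Theorem 1, with $E\le2\varepsilon+h|\log h|$. In particular, $j(u)\le\bar V+C\varepsilon$ if $h=0$.

The globalization in part 1 is standard. The new assertion is part 2, which measures accuracy for the unregularized problem.

*Proof.* The Gâteaux Hessian $\mathcal R''(v)$ is uniformly bounded and $\gamma$-coercive on $X$. By dominated convergence, it is continuous in $v$ for the strong operator topology. The map $\mathsf u$ is Lipschitz, and
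$$\mathsf u(q')-\mathsf u(q)=\mathcal H^{-1}\iota(q'-q).$$
Here $\mathcal H$ is the average of $\mathcal R''$ on the segment from $\mathsf u(q)$ to $\mathsf u(q')$, and $\iota:L^2\to X^*$ is the natural compact map.

As $q'\to q$, both $\mathcal H^{-1}$ and $\mathcal R''(\mathsf u(q'))^{-1}$ converge strongly to $\mathcal R''(\mathsf u(q))^{-1}$. After composition with $\iota$ they converge in norm. So $\mathsf u$ and $G$ are $C^1$. The derivative $G'=I+S_h\mathsf u'S_h$ is self-adjoint, with $I\le G'\le LI$.

Put $\mathcal E=\mathcal D-\mathcal D(y^*)$. The bounds on $G'$ imply
$$\|y-y^*\|^2\le2\mathcal E(y)\le L\|y-y^*\|^2,\qquad2\mathcal E(y)\le\|G(y)\|^2\le2L\,\mathcal E(y).$$
The gradient trial point lowers $\mathcal D$ by at least $\|G(y_k)\|^2/(2L)$. Therefore
$$\mathcal E(y_{k+1})\le(1-1/L)\,\mathcal E(y_k),\tag{16}$$
and $y_k\to y^*$. Comparison with the Newton trial point gives $\|y_{k+1}-y^*\|\le\sqrt L\,\|y_k+\Delta_k-y^*\|$. If $\eta_k\to0$, the right side is $o(\|y_k-y^*\|)$, because $G$ is $C^1$ and $\|G'(y_k)^{-1}\|\le1$. This proves part 1.

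The roots $y^*$ are the optimal states of the regularized problems, so they are uniformly bounded along the path. Each stage ends with $\|y-y^*\|\le1$. Hence each stage begins with $\mathcal E\le CL$. By (16), stage $i$ takes at most $1+L\log(CL^22^i)\le C\,i\,2^{3i/2}$ steps. Summing over $i$ gives the stated count.

Finally, the Fenchel–Young inequality gives, for all $v\in X$,
$$j_{\gamma,\delta,h}(v)+\mathcal D(y)\ge\tfrac12\|y_\Omega\|^2+\tfrac12\|S_hv-y\|^2,$$
with equality for $v=u$. Thus $j_{\gamma,\delta,h}(u)-V(\gamma,\delta,h)\le\frac12\|G(y)\|^2\le\varepsilon/2\le E$, and Theorem 1 applies. ∎

## 8. A consequence for denoising

**Corollary.** Let $\Omega=\Omega_h$ be a Lipschitz polyhedron and let $f\in L^\infty(\Omega)$. Let $u$ and $u_h$ minimize $\mathcal J(v)=\beta|Dv|(\Omega)+\frac12\|v-f\|^2$ over $BV(\Omega)\cap L^2(\Omega)$ and over $X_h$, respectively. Then $\|u_h-u\|\le Ch^{1/3}$.

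*Proof.* Truncation shows that $u$ is bounded, and the fidelity term is $L^1$-Lipschitz on uniformly bounded functions. Since $\|u\circ\Phi_r-u\|_1\le Cr$, comparison with $u\circ\Phi_r$ and (3) give $|Du|(\Sigma_r)\le Cr$.

Take $r=h^{2/3}$, and put
$$U=(\rho_r*u)\circ\Phi_r,\qquad m=(1+Cr)(\rho_r*|Du|)\circ\Phi_r.$$
Then $\|U-u\|_1\le Cr$, $\int_\Omega m\le|Du|(\Omega)+Cr$ and $\int_{\Sigma_{(K+2)h}}m\le Cr$. Apply Step 3 of Proposition 5 with $w\equiv r$, using $|Du|$ on all of $\Omega$ in (10). It gives (7) with $\int_\Omega s\le C(h+h^2/r^2)$. By strong convexity and Lemma 4,
$$\tfrac12\|u_h-u\|^2\le\mathcal J(I_hU)-\mathcal J(u)\le C(r+h^2/r^2)\le Ch^{2/3}.\qquad∎$$
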